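# The signature theorem for real reductive groups by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unitarity algorithm of Adams, van Leeuwen, Trapa and Vogan rests on a formula for the signs of the Jantzen forms of a standard module. The known proofs use either the Beilinson–Bernstein theorem on Jantzen filtrations or Saito's mixed Hodge modules. We deduce the formula from the Kazhdan–Lusztig–Vogan character theory and classical representation theory. The main step puts Hermitian forms on a projective resolution so that its Laplacian is a scalar, and then applies a short lemma of linear algebra. The semisimplicity and multiplicities of the Jantzen layers come out of the same argument.

## 1. The theorem

Let $G$ be the group of real points of a connected complex reductive group, with Cartan involution $\theta$ and $K=G^\theta$. A Langlands parameter $\gamma$ on a Cartan subgroup $H=TA$ has a standard module
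$$I(\gamma)=\operatorname{Ind}_{MAN}^G(\sigma\otimes e^\nu)$$
with unique irreducible quotient $J(\gamma)$. Here $\sigma$ is a limit of discrete series and $\nu$ is weakly dominant. Throughout, $\nu$ is real. We write $\gamma$ also for its differential, and put $\gamma_\beta=\langle\gamma,\beta^\vee\rangle$.

A *c-form* is a Hermitian form invariant under $K$ and the compact real form of $\mathfrak g$. The module $J(\gamma)$ has a *canonical* c-form, positive on its lowest $K$-types (Lemma 1). This form extends to the family $I(\gamma+t\nu)$. Its order of vanishing at $t=0$ defines the Jantzen filtration, and its leading coefficients give nondegenerate forms on the layers $\operatorname{gr}^rI(\gamma)$.

For a real root $\beta$, let $\chi_\gamma(\beta)=\pm1$ be the value at $\beta^\vee(-1)$ of the $\rho$-shifted character of $\gamma$, written $\gamma_{\mathfrak q}(m_\beta)$ in [ALTV]. The *orientation number* $\ell_o(\gamma)$ is the total number of

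- pairs $\{\beta,-\theta\beta\}$ of complex nonintegral roots, both positive on $\gamma$, and
- real nonintegral roots $\beta$ with $\gamma_\beta>0$ and $\chi_\gamma(\beta)=(-1)^{\lfloor\gamma_\beta\rfloor}$.

Let $\ell$ be the integral length and $Q_{x,y}$ the inverse Kazhdan–Lusztig–Vogan polynomial (§2).

**Theorem.** *Let $x,y$ be Langlands parameters with the same real infinitesimal character, possibly singular or nonintegral.*

1. *If $x$ and $y$ lie in one block, then $\ell_o(x)\equiv\ell_o(y)\pmod 2$.*
2. *The layer $\operatorname{gr}^rI(y)$ is an orthogonal sum of irreducible modules. The multiplicity of $J(x)$ in it is the coefficient of $q^{(\ell(y)-\ell(x)-r)/2}$ in $Q_{x,y}$.*
3. *On each such copy of $J(x)$, the Jantzen form is the canonical form times a scalar of sign*
$$(-1)^{(\ell(y)-\ell(x)-r+\ell_o(y)-\ell_o(x))/2}.$$

*The same holds for the extended group ${}^\delta G$.*

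In the notation of [ALTV] this is $Q^c_{x,y}=s^{(\ell_o(x)-\ell_o(y))/2}Q_{x,y}(sq)$, their Theorem 20.6. We recall in §8 how their algorithm follows.

**Previous proofs.** The proof in [ALTV] follows Yee's work on highest weight modules [Y1, Y2]. It takes part 2 from Beilinson and Bernstein [BB], together with independence of the deformation direction. It then tracks the forms on individual layers through wall crossing and cohomological induction; several of these steps are only outlined. Davis and Vilonen [DV] gave a complete proof using mixed Hodge modules. It rests on three theorems: a computation of Hodge numbers, a polarized Jantzen conjecture, and the location of the lowest $K$-types in the Hodge filtration.

**What is new.** We use neither [BB] nor Hodge modules, and we quote no result of [ALTV] or [DV]. The one deep geometric input is the Kazhdan–Lusztig–Vogan theorem, whose theory both earlier proofs also need. Wall crossing enters only through total signatures (§§3–4). Parts 2 and 3 are then proved together by one induction (§§5–7), which does not distinguish between types of roots.

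The idea of factoring a Lefschetz operator as $d^*d$ comes from Elias and Williamson [EW, W]. Its use on projective resolutions, and Lemma 7, appear to be new.

## 2. What is quoted

To have fundamental weights available, replace $G$ by its preimage in a finite cover of $G(\mathbb C)$ with simply connected derived group. Representations of $G$ inflate to this group, which belongs to the class treated in [V1].

**Standard modules** [K, KV, SV, V1]. The lowest $K$-types of $I(\gamma)$ have multiplicity one and occur in $J(\gamma)$. They lie in the part induced from the lowest $(M\cap K)$-type of $\sigma$. All other composition factors have smaller $|\nu|$ and smaller $\ell$.

The sign $\chi_\gamma(\beta)$ is independent of $\nu$ and multiplicative in $\beta^\vee$. Adding a weight $\mu\in X^*(H)$ to $\gamma$ multiplies it by $(-1)^{\mu_\beta}$. A real integral root is a *parity root* if $\chi_\gamma(\beta)=-(-1)^{\gamma_\beta}$. Call an integral root $\beta$ *reducing* if $\gamma_\beta>0>\gamma_{\theta\beta}$ and $\beta$ is complex or a parity root. If there is no reducing root, $I(\gamma)$ is irreducible.

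We will use the following observation for regular $\gamma$.

**(R)** Let $\Pi_0$ be a set of nonreducing simple integral roots, and $S\subset\Pi_0$ the real ones. If $\beta>0$ lies in the span of $\Pi_0$ and $\theta\beta<0$, then $\beta$ lies in the span of $S$, so it is real and nonparity.

Indeed, the coefficients of $\theta\beta$ outside $S$ are nonnegative. In particular, a reducible $I(\gamma)$ has a simple reducing root.

**Translation** [V1, Ch. 7–8]. For $\gamma'=\gamma+\mu$, the functor $\psi=\psi_\gamma^{\gamma'}$ tensors with the finite-dimensional module $F$ of extremal weight $\mu$ and projects to infinitesimal character $\gamma'$. Since $F$ has a positive definite c-form, $\psi$ carries c-forms to c-forms. It commutes with taking Jantzen layers and their forms.

Call $(\gamma,\gamma')$ *admissible* if every integral root nonnegative on $\gamma$ is nonnegative on $\gamma'$, and $\psi J(\gamma)\ne0$. Then $\psi J(\gamma)=J(\gamma')$ and $\psi I(\gamma)=I(\gamma')$, also in families. For regular $\gamma$, the second condition says that no simple integral root singular for $\gamma'$ is reducing or compact imaginary. A singular parameter has a unique admissible lift to a given dominant regular translate of its infinitesimal character. Its $\ell$ and $Q$ are those of the lift.

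Let $\Theta_\alpha$ be translation to the wall of a simple integral root $\alpha$ and back. It kills $I(x)$ if $\alpha$ is compact imaginary for $x$. If $\Theta_\alpha J(x)\neq0$, its socle and top are $J(x)$.

If $\alpha$ is a parity root for $y$, put $Y=\{y,s_\alpha\times y\}$, and let $Z$ be the set of Cayley transforms of $y$ through $\alpha$. Then $|Y||Z|=2$. For $z\in Z$ and a real root $\beta\perp\alpha$, the signs $\chi_z(\beta)$ and $\chi_y(\beta)$ differ exactly when $\beta^\vee\pm\alpha^\vee$ are coroots [V3].

**The algebra.** Fix a real regular dominant infinitesimal character $\lambda$. Each parameter $x$ gives an involution $\theta_x$ of the abstract Cartan, and $\nu_x=\frac12(\lambda-\theta_x\lambda)$. Order the parameters by the transitive closure of "$J(x)$ occurs in $I(y)$". Then $x\le y$ implies $\theta_x\le\theta_y$ in the Bruhat order, by localization and [RS].

Take the corner of the Hecke algebra of $(\mathfrak g,K)$ given by the lowest $K$-types of the $J(x)$. It is finite over $Z(\mathfrak g)$; complete it at $\lambda$. Adjunction for c-forms is an antilinear anti-involution $*$. For each $x$, take the projection onto one vector in a lowest $K$-type of $J(x)$. Lift these projections to orthogonal self-adjoint idempotents $e_x$, and let $\mathcal A$ be the corner cut out by $\sum e_x$.

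Finite-length modules of generalized infinitesimal character $\lambda$ are the finite-dimensional $\mathcal A$-modules. Real affine functions on $\mathfrak h^*$ vanishing at $\lambda$ are self-adjoint central elements of $\mathcal A$.

Let $R_x$ be the completed local ring of $\mathfrak a^*$ at $\nu_x$, and $\Delta(x)$ the standard module with $\nu$ varying over $R_x$. It is $R_x$-free, generically irreducible, and generated by $e_x\Delta(x)=R_x$.

**The Kazhdan–Lusztig–Vogan theorem** [LV1, V2, V3; ABV, Ch. 17]. The free $\mathbb Z[q]$-module on the parameters has operators $U_\alpha=T_\alpha+1$:

| type of $\alpha$ for $x$ | $U_\alpha x$ |
|---|---|
| compact imaginary | $(q+1)x$ |
| real nonparity | $0$ |
| complex, $\theta\alpha>0$ | $x+s_\alpha\times x$ |
| complex, $\theta\alpha<0$ | $q(x+s_\alpha\times x)$ |
| noncompact imaginary, $x\in Z$ | $\sum_{y\in Y}\big(y+\sum_{z\in Z}z\big)$ |
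| parity, $x\in Y$ | $qx-s_\alpha\times x+(q-1)\sum_{z\in Z}z$ |

Let $C_y=\sum_{x\le y}P_{x,y}\,x$ be its Kazhdan–Lusztig basis, and $Q$ the inverse of the matrix $\big((-1)^{\ell(y)-\ell(x)}P_{x,y}\big)$. If $\Theta_\alpha J(z)\ne0$, then
$$U_\alpha C_z=\sum_y m_y\,q^{(\ell(z)+1-\ell(y))/2}C_y,\qquad m_y\ge0,\tag{1}$$
where $\ell(z)+1-\ell(y)$ is even and nonnegative. The $m_y$ are the multiplicities between the socle and the top of $\Theta_\alpha J(z)$. If $\alpha$ is reducing for $y$, then $m_y>0$ for some $z$ of length $\ell(y)-1$.

The cohomological form of the theorem is
$$\sum_j\dim\operatorname{Ext}^j_{\mathcal A}(\Delta(x),J(y))\,q^{(\ell(y)-\ell(x)-j)/2}=P_{x,y},\tag{2}$$
$$\operatorname{Ext}^\bullet_{\mathcal A}(\Delta(x),I(y)^\vee)=0\quad(x\ne y).\tag{3}$$
Here $I(y)^\vee$ is the c-Hermitian dual of $I(y)$, induced from the opposite parabolic. The references state (2) and (3) for the generalized weight spaces of Lie algebra cohomology attached to $x$, or equivalently for costalks. Frobenius reciprocity identifies these with the Ext groups above; the coefficients $R_x$ remove the usual factor $\bigwedge\mathfrak a^*$.

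## 3. Signs of translation functors

**Lemma 1.** *The canonical form exists. Normalized on one lowest $K$-type, it depends analytically on $\nu$ near every Langlands parameter.*

*Proof.* Twist the unitary form on $\sigma$ by the involution that implements $\sigma\circ\theta\cong\sigma$ and fixes the lowest $(M\cap K)$-type. This gives a c-form $\langle\,,\rangle_\sigma$. For strictly dominant $\nu$, put
$$\langle f,f'\rangle=\int_{G/MA}\langle f(g),f'(\theta g)\rangle_\sigma\,dg=\int_K\Big\langle\int_{\bar N}f(k\bar n)\,d\bar n,\ f'(k)\Big\rangle_\sigma dk.\tag{4}$$
The first expression shows that this is a c-form. The inner integral in the second is Langlands' operator, so the form descends to a nondegenerate form on $J(\gamma)$. Its sign on each lowest $K$-type is therefore independent of $\nu$.

Replace $\nu$ by $\nu+k\rho_N$ and let $k\to\infty$. After division by a positive constant, the inner integral concentrates at $\bar n=1$, and (4) tends to $\int_K\langle f,f'\rangle_\sigma$. So all these signs are positive.

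Now let $v$ be a unit vector in a lowest $K$-type. For $a,b$ in the Hecke algebra, $\langle av,bv\rangle=\langle b^*av,v\rangle$ is polynomial in $\nu$. Since $v$ generates $I(\gamma)$, the normalized form extends analytically across weakly dominant $\nu$. It remains nonzero, hence positive, on each lowest $K$-type. ∎

For an admissible pair, let $\epsilon(\gamma,\gamma')$ be the sign of the translated canonical form relative to the canonical form. Let $h(\gamma,\gamma')$ be the number of root hyperplanes strictly separating $\gamma$ and $\gamma'$.

**Proposition 2.** *If $(\gamma,\gamma')$ is admissible and $\gamma$ is regular, then $m=h(\gamma,\gamma')+\ell_o(\gamma)-\ell_o(\gamma')$ is even and $\epsilon(\gamma,\gamma')=(-1)^{m/2}$.*

*Proof.* Put $\omega(\gamma,\gamma')=i^m\epsilon(\gamma,\gamma')$. We show that $\omega=1$.

*(i) $\omega$ is unchanged when $\nu$ and $\nu'$ move slightly by the same amount.* For $\epsilon$ this is continuity of the form on a lowest $K$-type.

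Consider $m$. The contribution of nonintegral roots does not change. Integral roots contribute zero, and continue to do so if they keep their signs on $\gamma'$. It remains to consider a root with $\gamma_\beta>0=\gamma'_\beta$ that becomes negative on $\gamma'$. By (R), either $\beta$ is real and nonparity, or it is complex and $\theta\beta$ is positive on both perturbed parameters. In either case it adds one to $h$, one to $\ell_o(\gamma')$, and nothing to $\ell_o(\gamma)$.

So we may take $\nu$ generic. Then only imaginary roots are integral, and all the standard modules below are irreducible.

*(ii) $\omega$ is multiplicative under composition of admissible pairs.* Consider $\gamma_1,\gamma_2,\gamma_3$. By [BG, Theorem 3.5], natural transformations of projective functors, on modules of infinitesimal character $\gamma_1$, are computed on the dominant Verma module. So there is an isomorphism $u:\psi_1^3\to\psi_2^3\psi_1^2$, and $u^*u$ is a real scalar independent of the module.

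We find its sign on an integrally antidominant Verma module. Jantzen's determinant formula [J] (see also [Y1, §4]), applied to the extremal weight $\mu$, says that translation multiplies the Shapovalov form by a positive multiple of
$$\prod_{\beta>0,\ \mu_\beta<0}\gamma'_\beta/\gamma_\beta .$$
So $\epsilon_{12}\epsilon_{23}/\epsilon_{13}$ has one factor $-1$ for each hyperplane crossed twice. It therefore equals $i^{h_{12}+h_{23}-h_{13}}$, which gives multiplicativity.

*(iii) $\omega=1$ if $\nu$ and $\nu'$ are dominant for the same $MAN$.* Compare both parameters with $\gamma'+4k\rho_N$ for large $k$. By (ii), we may assume that $\mu=\gamma'-\gamma$ is positive on the roots of $N$.

Then $m=0$. Indeed, real roots do not change sign. In a complex pair $\{\beta,-\theta\beta\}$ of roots of $N$, at least one root is positive on $\gamma$ and $\gamma'$. The other changes sign exactly when the pair starts to count in $\ell_o$.

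As in [VW], embed $\operatorname{Ind}(\sigma\otimes e^\nu\otimes F^N)$ in $I(\gamma)\otimes F$ by sending $f$ to $g\mapsto(1\otimes g)f(g)$. The form on $F$ satisfies $(gu,\theta(g)u')=(u,u')$, so this embedding is an isometry for the forms (4). Thus $\epsilon$ is the sign of the translate $\sigma'\subset\sigma\otimes F^N$.

To compute this sign, restrict to the identity component of $M$. By (ii) for $M$, with a very dominant common source, we may assume $\mu$ is antidominant. Let $\Lambda$ be the highest weight of the lowest compact type of $\sigma$. The other types have highest weights $\Lambda$ plus nonzero sums of positive roots. Hence the lowest type $\Lambda+\mu$ of $\sigma'$ occurs only in (lowest type of $\sigma$)$\,\otimes F^N$. The form is positive there, so $\epsilon=1$.

*(iv) Different parabolics.* By (ii) and (iii), it suffices to find, for any two adjacent chambers of $\mathfrak a_0^*$, one pair of regular translates in these chambers with $\omega=1$.

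Choose $\nu'$ in one chamber, at a bounded distance from a point far inside their common face. If this face is the kernel of a real root $\beta$, arrange that $|\gamma'_\beta|<1$ and $\chi_{\gamma'}(\beta)=1$. This is possible because $\mu_\beta$ can be any integer. Choose $\nu$ deep in the other chamber.

Now slide $\nu$ and $\nu'$ together until $\nu'$ has crossed the face. By first adding to both parameters a large weight trivial on $A$, we ensure that each complex root has the same sign on both throughout. The pair stays admissible, so (i) and (iii) give $\omega=1$. ∎

## 4. Wall crossing at $q=-1$

Fix $\lambda$ regular. From now through §7, multiply the canonical forms on $J(x)$ and on its standard family by
$$\varepsilon(x)=(-1)^{\lfloor\ell_o(x)/2\rfloor}.$$
For a module $L$ with a c-form, give $e_xL$ the restricted form times $\varepsilon(x)$, and take adjoints in $\mathcal A$ accordingly. Then $e_xJ(x)$ is positive.

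A module with a nondegenerate c-form has a class $[L]=\sum_x\operatorname{sgn}(e_xL)[J(x)]$ in the Witt group $\mathcal W$. Here $\operatorname{sgn}$ is the number of positive squares minus the number of negative squares. Translation functors act on Witt groups.

A generically nondegenerate family over $\mathbb C[[t]]$ has the class $\sum_r[\operatorname{gr}^r]$, and taking this class commutes with translation. For an analytic family, the coefficient of $[J(x)]$ can be read at small $t>0$ [V4, Proposition 3.3]. To do so, choose a self-adjoint element of the uncompleted Hecke algebra congruent to $e_x$ modulo the radical, and take $\varepsilon(x)$ times the signature of its spectral subspace for eigenvalues near $1$. This number is defined at all nearby real infinitesimal characters, and is locally constant in nondegenerate families.

Let $D(x)\subset\mathfrak a_0^*$ be the open convex cone on which the reducing roots of $x$ are positive. It contains $\nu_x$. For small $\delta\in D(x)$, the module $I(x+\delta)$ is irreducible. So the class of the family $I(x+t\delta)$ does not depend on $\delta\in D(x)$. Call it $[I(x)]$.

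**Proposition 3.** *The parity of $\ell_o$ is constant on blocks. At $q=-1$, the map $x\mapsto(-1)^{\ell(x)}[I(x)]$ carries $U_\alpha$ to $-\Theta_\alpha$, after a choice of the sign of the form on $\Theta_\alpha$ on each block.*

*Proof.* Suppose first that $\alpha$ is simple in the full positive system.

*The number $\ell_o$ is constant in each row of the table.* Cross action by a nonimaginary $\alpha$ is a translation that changes the sign of no nonintegral root, so it preserves $\ell_o$.

For a Cayley transform we have $\theta_z=s_\alpha\theta_y$. So the set of positive nonintegral roots $\beta$ with $\theta\beta<0$ is unchanged, and each complex root in it counts $\frac12$. Divide the coroots in this set that are real for $y$ into $\alpha^\vee$-strings. Their contributions to $\ell_o(y)$ alternate between $0$ and $1$ along a string, because $\alpha$ is a parity root.

A string of even length contributes half its length to both $\ell_o(y)$ and $\ell_o(z)$. A string of length one contributes equally to both. A string with contributions $(a,1-a,a)$ for $y$ has contributions $(\frac12,a,\frac12)$ for $z$, by the rule for $\chi_z$ in §2. This proves the claim, so we may ignore $\varepsilon$.

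*Nonimaginary roots.* Let $\gamma$ represent $x$, with $\theta\alpha<0$, and take a generic $\delta\in D(x)$. Let $\gamma_0$ be the translate of $\gamma$ on the wall. Put $\gamma_1=\gamma-\gamma_\alpha\alpha$, which represents $s_\alpha\times x$. Add $t\delta$ to all three, with $t>0$ small and generic. Then $\Theta_\alpha$ sends $I(\gamma)$ through $I(\gamma_0)$ to $I(\gamma)\oplus I(\gamma_1)$. Proposition 2 gives the signs:

- $\gamma\to\gamma_0$ and $\gamma_0\to\gamma$ have sign $+$;
- $\gamma_0\to\gamma_1$ has sign $+$ if $\alpha$ is a parity root, and sign $-$ otherwise;
- $\gamma_1\to\gamma_0$ has sign $+$ if $\alpha$ is complex.

If $\alpha$ is complex, then $\delta\in D(s_\alpha\times x)$, and so
$$\Theta_\alpha[I(x)]=\Theta_\alpha[I(s_\alpha\times x)]=[I(x)]-[I(s_\alpha\times x)].$$
If $\alpha$ is real and nonparity, the family through $\gamma_1$ is conjugate to the family through $\gamma$ in the direction $s_\alpha\delta\in D(x)$. Hence $\Theta_\alpha[I(x)]=0$.

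*Cayley transforms.* First let $\nu$ be generic subject to its value on $\alpha^\vee$. Then the $I(z)$, $z\in Z$, are irreducible, and together with $J(y)$ they are the composition factors of $I(y)$. Translation to the wall kills $J(y)$. It sends the $I(z)$ to the summands of $I(\gamma_0)$, whose lowest $K$-types are lowest in $I(\gamma_0)$. Proposition 2 therefore gives $[I(y)]=[J(y)]+\sum_Z[I(z)]$.

The socle of $\Theta_\alpha I(z)$ is isotropic, since it does not split off. So $\Theta_\alpha[I(z)]=\sum_{y'\in Y}\pm[J(y')]$. Summing over $Z$ gives $\Theta_\alpha[I(y)]$. By the signs listed above, the part of this class supported on $Y$ is $[J(y)]+[J(s_\alpha\times y)]$. Hence every sign is $+$, and
$$\Theta_\alpha[I(z)]=\sum_{y'\in Y}\Big([I(y')]-\sum_{z'\in Z}[I(z')]\Big),\qquad \Theta_\alpha[I(y)]=\sum_{z\in Z}\Theta_\alpha[I(z)].$$

For arbitrary $\nu$, apply this at $\nu+t\delta_0$, with $\delta_0\in D(z)$ generic and close to $\nu_z$, and take signatures of spectral subspaces. The classes specialize correctly because $\delta_0$ is positive on all reducing roots of $y$ other than $\alpha$.

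With the vanishing for compact roots, these are the rows of the table at $q=-1$.

*General $\alpha$.* Translate within the integral chamber to a regular $\lambda'$ for which $\alpha$ is simple in the full system. This is an equivalence, and we transport $\Theta_\alpha$ along it. By Proposition 2, $\ell_o(x)-\ell_o(x')\equiv h(\lambda,\lambda')\pmod 2$ for all $x$. Cross actions and Cayley transforms generate blocks, so the parity of $\ell_o$ is constant on blocks. By Proposition 2 again, the equivalence multiplies the renormalized forms by one sign on each block. ∎

## 5. Forms on a projective resolution

Let $\mathcal P_\bullet$ be the minimal projective resolution of $\Delta(x)$. For a module $L$, write
$$C^j(L)=\operatorname{Hom}(\mathcal P_j,L)=\bigoplus_zE^j_z\otimes e_zL .$$
The dimensions of the $E^j_z$ are given by (2). Thus $C^0(L)=e_xL$. For $j\ge1$, the space $E^j_z$ is zero unless $z>x$ and $\ell(z)-\ell(x)-j$ is even and nonnegative.

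We regard maps $C^j\to C^i$ as matrices over $\mathcal A$. The differential $d$ has entries in the radical.

Let $\mathcal A_n$ be the quotient of $\mathcal A$ by the ideal generated by the $e_z$ with $\ell(z)>n$.

**Lemma 4.** *If $\ell(x)\le n$, then $\mathcal A_n\otimes_{\mathcal A}\mathcal P_\bullet$ resolves $\Delta(x)$.*

*Proof.* Delete one idempotent $e_y$ of maximal length at a time. Suppose the statement holds, for all remaining parameters, over the current quotient $\mathcal B$. Then $\mathcal Be_y=\Delta(y)$, and its adjoint $e_y\mathcal B$ is also free over $R_y$.

For a projective $\mathcal B$-module $\mathcal P$, consider the map $\Delta(y)\otimes_{R_y}e_y\mathcal P\to\mathcal P$. Its kernel is a submodule of a sum of copies of $\Delta(y)$ and is killed by $e_y$. By generic irreducibility the kernel is zero.

So passing to $\mathcal B/(e_y)$ divides the resolution by the subcomplex $\Delta(y)\otimes_{R_y}e_y\mathcal P_\bullet$. This subcomplex is exact because $e_y\Delta(x)=0$. ∎

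Work over $\mathcal A_n$. Exactness of the resolution, together with $e_z\Delta(x)=0$ for $z>x$, gives:

**(E)** If $f:C^j\to C^i$ satisfies $fd=0$ and $(i,j)\ne(0,0)$, then $f=f'd$ for some $f'$.

**Lemma 5.** *If $g=fd:C^j\to C^i$ and $d^*g=0$, then $g=d^*bd$ for some $b$.*

*Proof.* Induct on $i$. If $i\ge1$, then $d^*f$ factors through $d$ by (E), and so $d^*f=d^*b'd$ by induction. Replacing $f$ by $f-b'd$, we may assume $d^*f=0$. For $i=0$ this holds automatically. Now (E) applied to $f^*$ gives $f=d^*b$. ∎

Let $\xi$ be the central element $\langle\lambda-\nu_x,\ \cdot-\lambda\rangle$. It vanishes on $\lambda+\mathfrak a^*$, so it kills $\Delta(x)$. Hence $\xi:C^0\to C^0$ also factors through $d$.

A *Laplace sequence* is a sequence of self-adjoint matrices $b_j:C^j\to C^j$, $0\le j\le k$, such that $b_0=1$, the matrices $b_0,\dots,b_{k-2}$ are invertible, and
$$d^*b_{j+1}d=\xi b_j-b_j\,d\,b_{j-1}^{-1}d^*\,b_j\qquad(0\le j<k).\tag{5}$$
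The last term is omitted for $j=0$.

If $b_{k-1}$ is invertible, the sequence can be extended. Indeed, the right side of (5) for $j=k$ is self-adjoint, and it kills $d$ by the preceding equation. So (E) and Lemma 5 give a solution $b_{k+1}$, and we take its self-adjoint part.

If all the $b_j$ are invertible, let $\partial=b_j^{-1}d^*b_{j+1}$ be the adjoint of $d$ for the forms $b_j$. Then (5) reads
$$d\partial+\partial d=\xi .\tag{6}$$

Modulo the radical, $b_j$ is a sum of Hermitian forms $b_{j,z}$ on the spaces $E^j_z$. Call the sequence *positive* if each $b_{j,z}$ is definite of sign $(-1)^{(\ell(z)-\ell(x)-j)/2}$.

## 6. Linear algebra

A free $\mathbb C[[t]]$-module with a generically nondegenerate Hermitian form has an orthogonal basis with norms $\pm t^r$. The vectors of *level* $r$ give a basis of the $r$-th Jantzen layer. Put $\tau=t^{1/2}$ and divide each basis vector by $\tau^r$. All $O$-estimates below refer to these normalized bases.

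**Lemma 6.** *If a map between two such lattices has an adjoint that also preserves the lattices, then its normalized matrix entries from level $r$ to level $r'$ lie in $\tau^{|r-r'|}\mathbb C[[t]]$.*

*Proof.* Integrality of the map puts them in $\tau^{r'-r}\mathbb C[[t]]$. Integrality of the adjoint puts them in $\tau^{r-r'}\mathbb C[[t]]$. ∎

The next lemma carries positivity from the interior of a quadrant to its boundary. Braces denote anticommutators and $\dagger$ denotes adjoints.

**Lemma 7.** *Let $V=\bigoplus_{j,r\ge0}V^j_r$ be a finite-dimensional orthogonal sum of nondegenerate Hermitian spaces. Suppose that $V^0_0=0$ and that $V^j_r$ is positive definite for $j,r\ge1$. Let $d_\pm:V^j_r\to V^{j+1}_{r\pm1}$, put $\Box_\pm=\{d_\pm,d_\pm^\dagger\}$, and assume*
$$d_\pm^2=\{d_+,d_-\}=\{d_+,d_-^\dagger\}=0,\qquad \Box_--\Box_+=\kappa>0 .$$
*Suppose there is an exact differential $D:V^j\to V^{j+1}$ such that $D-d_-$ lowers $r$ by at least two. Then:*

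*(a) $V^j_0$ is positive definite for $j\ge2$.*

*(b) If $V^1_0$ is positive definite, then so is $V$, and $d_-$ is exact.*

*Proof.* The two Laplacians differ by a scalar, so they commute with $d_\pm$ and $d_\pm^\dagger$. Split $V=V'\oplus V''$ into generalized eigenspaces of $\Box_+$, where $V'$ collects the eigenvalues in $[0,\infty)$.

On $V'$ the operator $\Box_-$ has positive spectrum, so $d_-$ is exact there. We also have
$$(\Box_-v,v)=(d_-^\dagger v,d_-^\dagger v)\ \text{ on }V^j_0,\qquad(\Box_-v,v)=(d_-v,d_-v)\ \text{ on }V^0_r.\tag{7}$$
If the right side is nonnegative, then the nondegenerate form $(\Box_-\cdot,\cdot)$ is positive definite on that part of $V'$. Diagonalizing $\Box_-$ shows that $(\cdot,\cdot)$ is positive definite there too. So it suffices to show that $V''$ does not meet $V^j_0$ in case (a), and that $V''=0$ in case (b).

On $V''$ the operator $\Box_+$ is invertible. Hence $V''=X\oplus d_+X$, where $X=V''\cap\ker d_+^\dagger$, and $d_+$ is injective on $X$. Both summands are stable under $d_-$.

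For $v\in X$ we have $(\Box_+v,v)=(d_+v,d_+v)\ge0$, since $d_+$ lands in the positive definite region. Applying this to an eigenvector gives $X^j_r=0$ whenever $V^j_r$ is positive definite. So $X$ lies on the axes $j=0$ and $r=0$, and $d_-$ is exact in bidegrees with $j,r\ge2$.

(a) Suppose $0\ne u\in d_+X^j_0$ with $j\ge2$. Then $u\notin\operatorname{im}d_-$, because $X^{j-1}_1=0$. But $Du=d_-u=0$, so $u=Dv$ for some $v$. If the top component of $v$ has $r\ge3$, it is a $d_-$-cycle, hence of the form $d_-w$. Replace $v$ by $v-Dw$ and repeat. We arrive at $u=d_-v_2$, a contradiction. So $X^j_0=0$.

(b) Now $X=\bigoplus_rX^0_r$ and $d_-X=0$. Suppose $0\neq v\in X^0_r$, with $r$ minimal. Then $d_-$ is exact at $V^1_{r'}$ for all $r'\le r$. The cycle $Dv$ has levels at most $r-2$. Removing its top component repeatedly, we find $v'$ of levels less than $r$ with $D(v-v')=0$. This contradicts the injectivity of $D$ on $V^0$. So $X=0$. ∎

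## 7. Proof for regular infinitesimal character

Write $\mathcal M_y$ for the family $I(y+t\nu_y)$ over $\mathbb C[[t]]$. For each $n$ and each $x$ with $\ell(x)\le n$, we prove two statements.

**(A)** If $\ell(y)=n$, then $e_x\operatorname{gr}^r\mathcal M_y$ has the dimension stated in the Theorem, and is definite of sign $(-1)^{(n-\ell(x)-r)/2}$.

**(B)** Every Laplace sequence for $x$ over $\mathcal A_n$ is positive.

We use increasing induction on $n$ and, within it, decreasing induction on $\ell(x)$. The case $\ell(x)=n$ is trivial. A Laplace sequence over $\mathcal A_n$ maps to one over $\mathcal A_{n-1}$, so in (B) only the forms $b_{j,y}$ with $\ell(y)=n$ are in question.

Fix such a $y$. We may assume $y>x$, since otherwise $E^j_y$, $e_x\mathcal M_y$ and $Q_{x,y}$ all vanish. The element $\xi$ acts on $\mathcal M=\mathcal M_y$ by $\kappa t$, where
$$\kappa=\langle\lambda-\nu_x,\nu_y\rangle=|\nu_y|^2-\langle\nu_x,\nu_y\rangle>0,$$
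because $|\nu_x|<|\nu_y|$.

**Step 0: consequences of the induction.** Let $z,z'$ be longer than $x$, and let $u\in e_{z'}\mathcal A_ne_z$ lie in the radical. On the definite space $e_z\operatorname{gr}^r\mathcal M$, the operator $u^*u$ is self-adjoint and nilpotent, hence zero. The target of $u$ is also definite, so $u$ acts by zero on the layers.

For $j\ge1$, the levels of $C^j(\mathcal M)$ are congruent to $n-\ell(x)-j$ modulo two. Let $i,j\ge1$. By Lemma 6, a matrix $C^i\to C^j$ is $O(\tau)$ if $i-j$ is odd. It is $O(t)$ if $i-j$ is even and its entries lie in the radical.

Let $V^j_r=\bigoplus_zE^j_z\otimes e_z\operatorname{gr}^r\mathcal M$, with the form
$$(v,w)=(-1)^{(n-\ell(x)-j-r)/2}\langle b_jv,w\rangle .$$
By induction this is positive definite for $j,r\ge1$. Also $V^j_0=E^j_y$ and $V^0_r=e_x\operatorname{gr}^r\mathcal M$. So the signs in (A) and (B) amount to positivity on the two axes.

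**Step 1: the $b_j$ are invertible.** Let $b_0,\dots,b_{j+1}$ be a Laplace sequence with $j\ge1$. Suppose $w\in E^j_y$ is in the kernel of $b_{j,y}$. Regard $w$ as a level-zero vector of $C^j(\mathcal M)$, and put $p=d\,b_{j-1}^{-1}d^*$.

By Step 0, $b_jw=O(t)$ and $pb_jw=O(t^2)$. So (5) gives $\langle b_{j+1}dw,dw\rangle=O(t^2)$. By Lemma 6, $dw=\tau w_1+O(\tau^3)$ with $w_1$ in the definite space $V^{j+1}_1$. Hence $w_1=0$.

By (5), $\xi-pb_j$ kills $d$, so it equals $fd$ by (E). Applying it to $w$ gives $\kappa tw=O(t^2)$, so $w=0$.

Thus every Laplace sequence extends to a full sequence of invertible matrices. Fix one, and give $C^j(\mathcal M)$ the form $\langle b_j\cdot,\cdot\rangle$.

**Step 2: parity of the levels of $C^0(\mathcal M)$.** Suppose a normalized basis vector $v$ has level $r\not\equiv n-\ell(x)\pmod 2$. Then $r\ge1$, since $x\ne y$. Lemma 6 gives $dv=w+O(t)$ with $w\in V^1_r$. By (6), the norm of $dv$ is $\pm\kappa t$. So $w$ is isotropic, hence zero. But then the norm of $dv$ is $O(t^2)$, a contradiction.

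**Step 3: Lemma 7 applies.** By Lemma 6, we now have $d=\tau(d_++d_-)+O(\tau^3)$ in all degrees, where $d_\pm$ changes the level by $\pm1$. With the signs of Step 0, $\partial=\tau(d_-^\dagger-d_+^\dagger)+O(\tau^3)$. Take the coefficient of $t$ in $d^2=0$ and in (6), and sort by change of level. This gives exactly the relations of Lemma 7.

The dual lattice $C^\bullet(\mathcal M^\vee)$ is spanned by $\tau^{-r}$ times the normalized vectors of level $r$. In this basis, $d$ modulo $t$ is $d_-$ plus terms that lower the level by at least three. Call it $D$. The resulting complex is $C^\bullet(I(y)^\vee)$, which is exact by (3).

By Lemma 7(a), $b_{j,y}$ has the required sign for all $j\ge2$.

**Step 4: the corner $V^1_0$.** Let $k_y\ge0$ be the number of negative squares of $V^1_0$. We show that $k_y=0$. We may assume $n-\ell(x)$ is odd, since otherwise $V^1_0=0$.

Over $\mathbb C((t))$, equation (6) splits $C^j(\mathcal M)$ orthogonally as $\operatorname{im}d\oplus\operatorname{im}\partial$. The map $d:\operatorname{im}\partial\to\operatorname{im}d$ is bijective and multiplies the form by $\kappa t$. Taking signatures with $t>0$ gives
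$$\sum_z\Big(\sum_j(-1)^j\operatorname{sgn}b_{j,z}\Big)\operatorname{sgn}(e_z\mathcal M)=0.\tag{8}$$
For $z>x$ we know that $\operatorname{sgn}(e_z\mathcal M)=Q_{z,y}(-1)$. The inner sum is $(-1)^{\ell(z)-\ell(x)}P_{x,z}(-1)$, with an extra term $2\eta k_y$ when $z=y$. Here $\eta=(-1)^{(n-\ell(x)-1)/2}$ does not depend on $y$. By the definition of $Q$, equation (8) becomes
$$\operatorname{sgn}(e_x\mathcal M)=Q_{x,y}(-1)-2\eta k_y.\tag{9}$$

For any parameter $w$, put
$$\hat J(w)=\sum_z(-1)^{\ell(w)-\ell(z)}P_{z,w}(-1)[I(z)]\in\mathcal W.$$
Then $[I(y)]=\sum_wQ_{w,y}(-1)\hat J(w)$, and $\hat J(w)=[J(w)]$ for $\ell(w)<n$ by induction. So (9) says that the coefficient of $[J(x)]$ in $\hat J(y)$ is $-2\eta k_y$. This holds for every $y$ of length $n$, with $k_y=0$ if $y\not>x$.

Since $y>x$, the module $I(y)$ is reducible, and so $y$ has a simple reducing root $\alpha$. Choose $z$ of length $n-1$ with $m_y>0$ in (1). Proposition 3 gives
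$$\Theta_\alpha[J(z)]=\sum_{\ell(w)=n}m_w\hat J(w)+\sum_{\substack{\ell(w)<n\\ \ell(w)\equiv n\ (2)}}\pm m_w[J(w)].$$
The socle of $\Theta_\alpha J(z)$ is isotropic, so it cancels against the top in $\mathcal W$. The left side therefore involves only lengths congruent to $n$ modulo two. Taking the coefficient of $[J(x)]$ gives $\sum_{\ell(w)=n}m_wk_w=0$. All terms are nonnegative, so $k_y=0$.

**Step 5: conclusion.** Lemma 7(b) gives (B) and the signs in (A). It also shows that $d_-$ is exact, so $\sum_j(-1)^j\dim V^j_{m-j}=0$ for every $m$. Equivalently,
$$\sum_z(-1)^{\ell(z)-\ell(x)}P_{x,z}\sum_r\dim(e_z\operatorname{gr}^r\mathcal M)\,q^{(n-\ell(z)-r)/2}=0 .$$
This is the recursion defining $Q_{x,y}$, so it gives the dimensions in (A). The induction is complete.

Since every $e_x\operatorname{gr}^r\mathcal M$ is definite, every irreducible submodule of a layer is nondegenerate and splits off orthogonally. Undoing the normalization by $\varepsilon$ gives the sign in the Theorem. ∎

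## 8. Singular parameters, extended groups, and the algorithm

**Singular infinitesimal character.** Let $\lambda_0$ be real and dominant, and put $\nu^0_x=\frac12(\lambda_0-\theta_x\lambda_0)$. If $\lambda_0=0$, all standard modules are irreducible and there is nothing to prove.

Otherwise choose a regular dominant $\lambda\in\lambda_0+X^*$ whose ray is close to that of $\lambda_0$. By Cauchy–Schwarz, $|\nu_x^0|<|\nu_y^0|$ implies $\langle\lambda_0-\nu^0_x,\nu^0_y\rangle>0$. There are only finitely many involutions $\theta_x$, so we can arrange that
$$|\nu^0_x|<|\nu^0_y|\ \Longrightarrow\ \langle\lambda-\nu_x,\nu^0_y\rangle>0.\tag{10}$$

Let $y$ lift a singular parameter $y_0$, and now let $\mathcal M=I(y+t\nu^0_y)$. By (R), $\nu^0_y\in D(y)$. Translation carries $\mathcal M$ to the Jantzen family of $y_0$. It preserves $\ell_o$, and by Proposition 2 it preserves canonical forms. So it suffices to prove (A) for this $\mathcal M$.

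Statement (B) is now known. Steps 0, 2, 3 and 5 therefore apply unchanged, by decreasing induction on $\ell(x)$, provided that $\kappa=\langle\lambda-\nu_x,\nu^0_y\rangle$ is positive whenever $x\neq y$ and $e_x\mathcal M\ne0$.

The quantity $\langle\lambda_0,w\lambda_0\rangle$ decreases weakly as $w$ increases in the Bruhat order. It stays constant along a chain only within a double coset of the stabilizer $W_0$ of $\lambda_0$. Hence $|\nu^0_x|\le|\nu^0_y|$, and by (10) it remains to exclude equality. Suppose equality holds, and take such an $x$ of maximal length.

Let $S$ be the set of singular simple roots that are real for $y$, and $w_S$ the longest element of $W_S$. No singular simple root is reducing for $y$. So the involution $w_S\theta_y$ sends all singular simple roots to positive roots, and is the minimal element of $W_0\theta_yW_0$. Thus $w_S\theta_y\le\theta_x\le\theta_y$, which forces $\theta_x\in W_S\theta_y$. Since $W_S$ fixes $\nu_y^0$, we get $\theta_x\nu^0_y=-\nu^0_y$, and so $\kappa=0$.

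On the other hand, maximality of $x$ shows that $C^1(\mathcal M)=E^1_y\otimes e_y\mathcal M$, on which $b_1$ is definite. The map $d$ is injective on $C^0(\mathcal M)$ by (3). So $d^*b_1d=\kappa t$ is nonzero, a contradiction.

**Extended groups.** A standard or irreducible module for ${}^\delta G$ restricts to one module of the same kind for $G$, or to the orthogonal sum of two $\theta$-conjugate ones. Restriction preserves Jantzen layers, canonical forms, $\ell$ and $\ell_o$. So semisimplicity and the sign formula follow from the case of $G$.

For the multiplicities, note that the minimal resolution of an extended $\Delta$ restricts to a minimal resolution for $G$. Its complex $(V,d_-)$ is the space of invariants of an involution on a sum of complexes for $G$, and so is exact. The recursion of Step 5 therefore holds with the extended polynomials $P$, which are computed in [LV2, AV]. For a singular $\theta$-stable infinitesimal character, choose $\lambda-\lambda_0$ above to be the highest weight of a $\theta$-stable representation. This completes the proof of the Theorem. ∎

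**The algorithm.** What remains is the deformation argument of [V4, ALTV]. Let $\operatorname{sig}$ record the signature on each $K$-type, with values in $\mathbb Z[s]/(s^2-1)$. For a standard module, use the sum of its Jantzen forms. The Theorem gives
$$\operatorname{sig}I(y)=\sum_xw_{x,y}\operatorname{sig}J(x),\qquad w_{x,y}=s^{(\ell_o(y)-\ell_o(x))/2}Q_{x,y}(s).$$
Inverting this unitriangular matrix expresses each $\operatorname{sig}J$ in terms of standard modules. As $t$ passes through zero, exactly the odd layers change sign. So for small $t>0$,
$$\operatorname{sig}I(y)=\operatorname{sig}I(y-t\nu)+(1-s)\sum_{\ell(y)-\ell(x)\text{ odd}}w_{x,y}\operatorname{sig}J(x).$$

Shrinking $\nu$ to zero crosses finitely many reducibility points. Each new parameter has a strictly longer discrete part and an infinitesimal character that is no longer. Only finitely many discrete parts satisfy this bound. The recursion therefore ends with a finite formula for $\operatorname{sig}J$ in terms of tempered modules.

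If $J$ has an invariant Hermitian form, it extends to ${}^\delta G$, and we run the recursion there. The operator implementing $\theta$ converts c-forms into invariant forms. On irreducible tempered modules these forms are definite. Those with $\nu=0$ have linearly independent restrictions to ${}^\delta K$. So the finite formula gives the signature of the invariant form and decides unitarity. The reduction to real infinitesimal character is classical [K, Ch. 16].
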